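# Uniqueness and multiplicity of stationary equilibria in markets for new and used cars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gillingham, Iskhakov, Munk-Nielsen, Rust and Schjerning (2022) model trade in new and used cars with transaction costs, endogenous scrappage and nested logit tastes. They leave open whether the stationary equilibrium is unique. We give three answers. (1) With one persistent consumer type, the equilibrium is unique for all parameter values, and bisection on a scalar finds it. (2) With two types that differ only in their marginal utility of money, there can be arbitrarily many equilibria, at every discount factor. (3) With any number of types, the equilibrium is unique if consumers are patient enough or the types are similar enough.

## 1 Introduction

A tax on new cars changes the prices of used cars, and through them the age of the fleet and who owns it. Evaluating such a policy requires an equilibrium model of the secondary market. Gillingham et al. (2022) (henceforth GIMRS) developed one that accommodates many makes, transaction costs, accidents, scrappage and heterogeneous consumers. They estimated it on Danish register data and evaluated tax reforms by comparing stationary equilibria.

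Such comparisons are unambiguous only when each policy has a single equilibrium. GIMRS prove that an equilibrium exists and show how to compute one, but leave uniqueness open. The usual arguments do not apply. A higher price for five-year-old cars lowers the demand for them, but it also makes younger cars more attractive through their resale value and changes the stationary holdings at every age. Nor do quasilinear preferences provide a convex potential: consumers discount the future, whereas market clearing counts all ages equally.

For the baseline model, in which consumers differ in their current holdings and transitory taste shocks, we prove uniqueness with no restriction on utilities, transaction costs, the number of makes or the discount factor (Proposition 2). Given the value of owning no car, the used prices of each make minimize a strictly convex function. Equilibrium then reduces to one scalar equation, and the main step is to prove that this equation is monotone.

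With persistent heterogeneity, uniqueness fails (Proposition 3). For every discount factor and every even $J$, we construct an open set of economies with two types, $J$ makes and at least $J+1$ stationary equilibria. The types may agree on the ranking of all cars, quality may fall with age, and the shocks may be multinomial logit. A make can account for almost the whole fleet in one equilibrium and almost none of it in another. We also show that patience or similarity of types restores uniqueness (Proposition 4).

Section 2 reviews related work, and Section 3 describes the model. Sections 4 and 5 treat one type and several types, and Section 6 concludes. Appendix A discusses transition paths. Appendix B contains the proofs.

## 2 Literature

First, this paper belongs to the literature on stationary equilibrium in durable goods markets. Rust (1985) proved existence without transaction costs and characterized prices as the shadow prices of an optimal stopping problem. Konishi and Sandfort (2002) proved existence with transaction costs and several makes. Stolyarov (2002) and Gavazza et al. (2014) studied calibrated models with transaction costs. The closest work is GIMRS, to whom the model and the existence result are due. To our knowledge, neither a uniqueness theorem nor an example of multiplicity was available for their model with taste shocks.

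Second, the results have counterparts in capital theory, if each consumer type is regarded as a primary factor that operates cars. With one primary factor, the nonsubstitution theorem determines steady-state prices (Mirrlees, 1969). It does not cover the present model, where taste shocks make the benefit of a purchase depend on how many consumers make it. With two primary factors and a positive interest rate, steady-state factor demand can slope upward (Metcalfe and Steedman, 1972), and there can be several optimal steady states (Freni, 2016). Our examples use this mechanism. Uniqueness under patience is familiar from growth theory (Scheinkman, 1976), and our proof of it adapts the argument of Lasry and Lions (2007). Walsh (2026) proves multiplicity of steady states in a different heterogeneous-agent economy, the Aiyagari model.

Finally, Kalouptsidi (2012) and Fukasawa (2024) invert market shares by eliminating product-level unknowns and solving for consumer-level values. Section 4 makes the same kind of change of unknowns. Here the eliminated variables are market-clearing prices, and they solve a convex program.

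## 3 Model

### 3.1 Consumers

Time is discrete, and the discount factor is $\beta\in(0,1)$. There are $K$ permanent types of infinitely lived consumers, with masses $f_\tau>0$ summing to one. Each consumer drives at most one car.

A car has a make $j\in\{1,\dots,J\}$ and an age $a\in\{0,\dots,A\}$, where $A\ge2$. A car of age $A$ must be scrapped. A car $(j,a)$ that is driven becomes $(j,a+1)$ with probability $p_{ja}\in(0,1]$. Otherwise it is wrecked and becomes $(j,A)$.

New prices $P_{j0}$ and scrap prices $\underline P_j$ are exogenous. The unknown is the vector of used prices $P=(P_{ja})_{j,\,1\le a\le A-1}$. A buyer pays $P_{ja}+T^b_{ja}$, and a seller receives $P_{ja}-T^s_{ja}$. The transaction costs $T^b,T^s$ do not depend on prices.

Utility is quasilinear, and we divide it by each type's marginal utility of money. Driving $(j,a)$ then yields $u_{ja}$, and having no car yields $u_\varnothing$.

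Each period's choice has four levels. A consumer keeps her car, goes without one, or buys one. A buyer chooses a make and then an age. An owner who gives up her car sells or scraps it. Taste shocks are nested logit, with scales $\sigma_1\ge\sigma_2\ge\sigma_3\ge\sigma_4>0$ at these four levels, and are independent across consumers and periods. Utilities, transaction costs and scales may depend on $\tau$, which we omit where possible.

A consumer's state $i$ is either $\varnothing$ or a car $(j,a)$ with $1\le a\le A$. Let $V$ be the integrated value function, let $W=V(\varnothing)$, and write $M_\sigma(z_1,\dots,z_n)=\sigma\log\sum_k e^{z_k/\sigma}$. The Bellman equations are

$$
\begin{aligned}
v_{ja}&=u_{ja}+\beta\left[p_{ja}V(j,a+1)+(1-p_{ja})V(j,A)\right],\\
I_j&=M_{\sigma_3}\big((v_{ja}-P_{ja}-T^b_{ja})_{0\le a<A}\big),\\
W&=M_{\sigma_1}\big(u_\varnothing+\beta W,\ M_{\sigma_2}(I_1,\dots,I_J)\big),\\
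V(j,a)&=M_{\sigma_1}\big(v_{ja},\ W+M_{\sigma_4}(P_{ja}-T^s_{ja},\underline P_j)\big)\qquad(1\le a<A),\\
V(j,A)&=W+\underline P_j .
\end{aligned}\tag{1}
$$

Equivalently, $V(i)=G_i(z_i)$. Here $z_i$ lists the current payoff plus discounted continuation value of each alternative in state $i$, and $G_i$ is the nested logit inclusive value. In this form the Bellman operator is a contraction. Its fixed point is unique, and is smooth in prices and primitives by the implicit function theorem. The choice probabilities are $\nabla G_i(z_i)$.

### 3.2 Stationary equilibrium

Let $\kappa_{ja}$ and $s_{ja}$ be the probabilities that an owner of $(j,a)$ keeps it and sells it. A consumer who does not keep a car buys $(j,a)$ with a probability $\pi_{ja}$ that does not depend on her state. All transition probabilities between states are positive, so each type has a unique stationary distribution $q$. Let $B=1-\sum_{j,\,1\le a<A}q_{ja}\kappa_{ja}$ be the fraction who do not keep a car. Demand and supply are

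$$
D_{ja}(P)=\sum_\tau f_\tau B_\tau\pi_{\tau ja},\qquad S_{ja}(P)=\sum_\tau f_\tau q_{\tau ja}s_{\tau ja}\qquad(1\le a<A).
$$

A *stationary equilibrium* is a vector $P$ with $D(P)=S(P)$. One always exists. Appendix B.1 gives a short proof, with bounds that we need later.

It is convenient to measure values relative to $W$. Define

$$
w=(1-\beta)W,\quad x_{ja}=v_{ja}-W,\quad X_{ja}=V(j,a)-W,\quad y_{ja}=x_{ja}-P_{ja}-T^b_{ja},
$$

and let $b_{ja}=e^{y_{ja}/\sigma_3}$ and $Y_j=\sigma_3\log\sum_{a=0}^{A-1}b_{ja}$. Then (1) is equivalent to

$$
x_{ja}=u_{ja}-w+\beta\left[p_{ja}X_{j,a+1}+(1-p_{ja})\underline P_j\right],\tag{2}
$$

$$
X_{ja}=M_{\sigma_1}\big(x_{ja},\ M_{\sigma_4}(P_{ja}-T^s_{ja},\underline P_j)\big)\quad(1\le a<A),\qquad X_{jA}=\underline P_j,\tag{3}
$$

$$
0=M_{\sigma_1}\big(u_\varnothing-w,\ M_{\sigma_2}(Y_1,\dots,Y_J)\big).\tag{4}
$$

In (2), $w$ acts as a wage that the car pays to its driver.

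## 4 One consumer type

This section assumes $K=1$.

### 4.1 Prices as a function of $w$

For any real $w$ and any used prices $P_j=(P_{ja})_{1\le a<A}$, equations (2) and (3) determine $x_{ja}$, $X_{ja}$ and $b_{ja}$ by backward recursion. No other make enters. Define

$$
F_j(P_j,w)=\sum_{a=0}^{A-1}\beta^a\,b_{ja}(P_j,w).
$$

**Proposition 1.** *The function $F_j(\cdot,w)$ is strictly convex and has a unique minimizer $P_j(w)$, which is smooth in $w$. Let $H(w)$ be the right side of (4) evaluated at $(P(w),w)$. Then $P$ is a stationary equilibrium if and only if $P=P(w)$ for a root $w$ of $H$.*

### 4.2 Uniqueness

By the envelope theorem, the discounted sum $\sum_a\beta^ab_{ja}$ decreases along $P_j(w)$. However, $H$ depends on the undiscounted sum, to which the envelope theorem does not apply. The next proposition shows that this sum decreases too.

**Proposition 2.** *For every make $j$,*

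$$
\frac{d}{dw}\sum_{a=0}^{A-1}b_{ja}(P_j(w),w)<0 .
$$

*Hence $H'<0$, and an economy with one consumer type has exactly one stationary equilibrium.*

The proof first shows that a higher $w$ reduces a suitably normalized stock of cars at every age. This scarcity supports used prices, so a unit rise in $w$ lowers the value of a car by at most its expected discounted remaining life. It follows that every tail $\sum_{c\ge a}\beta^{c-a}b_{jc}$ is nonincreasing. The undiscounted sum is a positive combination of these tails.

*Remark 1.* The choice among makes matters only because the right side of (4) increases in each $Y_j$. Proposition 2 therefore also holds when makes are nested further into segments.

### 4.3 Algorithm

Since $H(u_\varnothing)>0$, Propositions 1 and 2 give a globally convergent method.

**Algorithm 1.**

1. *Inner loop.* Given $w$, minimize the convex function $F_j(\cdot,w)$ separately for each make, and compute $H(w)$.
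2. *Outer loop.* Find the first $k=0,1,\dots$ with $H(u_\varnothing+2^k)<0$. Bisect $[u_\varnothing,u_\varnothing+2^k]$ for the root $w^*$, and return $P(w^*)$.

Neither loop solves an infinite-horizon Bellman equation or computes a stationary distribution.

## 5 Several consumer types

### 5.1 Multiple equilibria

Consider a benchmark with two types and an even number $J$ of makes. Make $j$ has $h_j\ge1$ high-quality years followed by $l_j$ low-quality years, where $h_j+l_j\le A$. Its quality is

$$
\xi_{ja}=\begin{cases}10&a<h_j,\\ 2&h_j\le a<h_j+l_j,\\ -1&\text{otherwise.}\end{cases}
$$

The marginal utility of money is $1/2$ for type 1 and $1$ for type 2, so $u_{1ja}=2\xi_{ja}$ and $u_{2ja}=\xi_{ja}$. Set $u_\varnothing=\underline P_j=T^b=T^s=0$, $p_{ja}=1$ and $f_2=f^*$. Define

$$
\lambda_j=\frac{l_j}{h_j+l_j},\qquad \gamma_j=\frac{\beta^{h_j}(1-\beta^{l_j})}{1-\beta^{h_j}} .
$$

Thus $\lambda_j$ is the share of low-quality years, and $\gamma_j$ is the ratio of discounted low-quality years to discounted high-quality years. We require

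$$
h_j\le l_j\le2h_j,\qquad 1>\gamma_1>\dots>\gamma_J,\qquad(-1)^j(\lambda_j-f^*)>0 .\tag{5}
$$

These conditions can be met for every $\beta$ and every even $J$. Choose an integer $h$ with $\beta^h<1/2$, and set $h_j=jh$ and $f^*=3/5$. Let $l_j=h_j$ for odd $j$ and $l_j=2h_j$ for even $j$. Then $\lambda_j$ alternates between $1/2$ and $2/3$, and $\beta^{jh}\le\gamma_j<2\beta^{jh}<\beta^{(j-1)h}$.

It remains to choose new prices. Let $g$ be the continuous piecewise linear function on $[0,\infty)$ with $g(0)=14$, slope $-\gamma_j$ on $[2(J-j)/J,\ 2(J-j+1)/J]$, and slope $-\gamma_1$ beyond $2$. Let $r_j$ be the midpoint of the $j$th interval, and let $c_j-\gamma_jr$ be the line that agrees with $g$ there. Since $g$ is concave, $g(r)=\min_j(c_j-\gamma_jr)$. Set

$$
P_{j0}=c_j\sum_{a<h_j}\beta^a .
$$

**Proposition 3.** *Under (5), there is $\delta>0$ with the following property. Every economy whose scales lie in $(0,\delta]$ and whose other real-valued primitives are within $\delta$ of the benchmark has at least $J+1$ stationary equilibria. As $\delta\to0$, the share of make 1 in the fleet tends to one in one of these equilibria, and the share of make $J$ tends to one in another.*

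To see the mechanism, take $J=2$. Type 1 drives high-quality cars and passes them on to type 2. A fleet of make 1 supplies too few low-quality years, because $\lambda_1<f^*$, so their rental price is high. This favors make 1, whose low-quality years arrive early and weigh more in present value. A fleet of make 2 supplies too many low-quality years, so their rental price is low, which favors make 2. Each fleet thus generates prices under which it is reproduced.

*Remark 2.* Long lifetimes are not needed at conventional discount factors. Let $\beta=0.95$, $A=25$, $(h_1,l_1)=(4,4)$, $(h_2,l_2)=(10,14)$ and $f^*=0.54$. Then $\gamma_1\approx0.81$, $\gamma_2\approx0.76$, $\lambda_1=1/2$ and $\lambda_2=7/12$, so (5) holds.

*Remark 3.* The economies in Proposition 3 include ones with strictly decreasing quality, positive transaction costs, positive accident rates and multinomial logit shocks, in which the types differ only in their marginal utility of money.

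### 5.2 Conditions for uniqueness

The examples need both discounting and heterogeneity.

**Proposition 4.** *Let $K$ be arbitrary.*

*(a) Fix all primitives except $\beta$. There is $\bar\beta<1$ such that the stationary equilibrium is unique for all $\beta\in(\bar\beta,1)$.*

*(b) Take any economy in which all types have the same utilities, transaction costs and scales. Every sufficiently close economy has a unique stationary equilibrium.*

By Proposition 3, no single $\bar\beta$ works for all economies.

## 6 Conclusion

The stationary equilibrium of the GIMRS model is always unique with one persistent consumer type. Two types already permit arbitrarily many equilibria, so no general uniqueness theorem exists for the heterogeneous model.

Our examples use small taste shocks, and the thresholds in Proposition 4 are not explicit. The results therefore do not decide whether a particular estimated model with several types has a unique equilibrium. A condition that can be checked at estimated parameters would be useful, as would an extension to transaction costs that are proportional to prices.

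## Appendix A. Additional results and discussions

A *transition equilibrium* is a bounded sequence of used prices that clears all markets in every period, when consumers foresee it and holdings evolve from a given initial distribution.

**Proposition 5.** *Let $K$ and $\beta$ be arbitrary. If each type's initial distribution over states has full support, there is at most one transition equilibrium.*

Distinct stationary equilibria therefore have distinct holdings. The multiplicity in Proposition 3 reflects history: a change in expectations alone cannot move the economy away from a stationary equilibrium.

## Appendix B. Proof

### B.1 Bounds and existence

Each $G_i$ is smooth and increasing, and $G_i(z+c\mathbf 1)=G_i(z)+c$. Also, $G_i(0)$ is at most $\sigma_1$ times the logarithm of the number of alternatives.

The second derivative of $G_i$ in a direction $\zeta$ is a sum over the nodes of the choice tree. Each term is the probability of reaching the node, times the variance across its branches of the conditional mean of $\zeta$, divided by the node's scale. The law of total variance gives

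$$
\zeta^\top\nabla^2G_i(z)\,\zeta\ \ge\ \operatorname{Var}(\zeta)/\sigma_1,\tag{6}
$$

where the variance is taken under the choice probabilities. In particular, $G_i$ is convex.

**Lemma 1.** *Fix $K,J,A$. Let the other primitives range over a bounded set on which $\beta$, $p_{ja}$ and $f_\tau$ are bounded away from zero. The following bounds are uniform over this set.*

*(a) If (2) and (3) hold, $w$ is bounded, and all $y_{ja}$ are bounded above, then $P_{ja}$, $x_{ja}$ and $X_{ja}$ are bounded.*

*(b) If $P\cdot(S(P)-D(P))\le0$, then $P$, $w_\tau$, $x_\tau$ and $X_\tau$ are bounded.*

The lemma allows $\beta$ to approach one and the scales to approach zero.

*Proof.* (a) By (3), $X_{ja}\ge\underline P_j$. Hence $x_{ja}$ is bounded below by (2), and so is $P_{ja}=x_{ja}-T^b_{ja}-y_{ja}$.

Since $P_{j0}$ is a primitive, $x_{j0}$ is bounded above. By (2), an upper bound on $x_{j,a-1}$ gives one on $X_{ja}$. By (3), this bounds $x_{ja}$ and $P_{ja}$ from above. Induction on $a$ finishes the proof.

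(b) Convexity gives $V(i)\le G_i(0)+z_i\cdot\nabla G_i(z_i)$. Average this under $q$. By stationarity, the continuation values average to $\beta\,q\cdot V$. Current payoffs are bounded, apart from used prices paid and received. Summing over types,

$$
(1-\beta)\sum_\tau f_\tau\,q_\tau\cdot V_\tau\le\text{const}+P\cdot(S-D)\le\text{const}.
$$

Since $V(j,a)\ge W+\underline P_j$, the sum $\sum_\tau f_\tau w_\tau$ is bounded above. Equation (4) gives $w_\tau\ge u_{\tau\varnothing}$ and $y_{\tau ja}\le0$. Thus each $w_\tau$ is bounded, and (a) applies. ∎

Choose $\Lambda$ larger than the bound on prices in Lemma 1(b). Let $\Phi(P)$ be the projection of $P+D(P)-S(P)$ onto the cube $[-\Lambda,\Lambda]^{J(A-1)}$. At a fixed point of $\Phi$, an excess demand can be positive only if its price is $\Lambda$, and negative only if its price is $-\Lambda$. Hence $P\cdot(S-D)\le0$, and Lemma 1(b) places $P$ in the interior of the cube.

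The fixed points of $\Phi$ are therefore exactly the stationary equilibria. One exists by Brouwer's theorem.

### B.2 Proof of Proposition 1

Fix a make, omit $j$, and write $\sigma=\sigma_3$.

*Convexity.* The function $M_\sigma$ is convex and increasing for every scale. By backward induction, $x_a$ is convex in $P$ and depends only on $P_{a+1},\dots,P_{A-1}$. Thus $y_a$ is convex, and

$$
\nabla_P^2F\succeq\sigma^{-2}\sum_{a=1}^{A-1}\beta^ab_a\,\nabla_Py_a\,\nabla_Py_a^\top .
$$

The Jacobian of $(y_1,\dots,y_{A-1})$ is triangular with diagonal entries $-1$, so the right side is positive definite. On a sublevel set of $F(\cdot,w)$, every $y_a$ is bounded above. That set is bounded by Lemma 1(a). A unique minimizer therefore exists, and it is smooth in $w$ by the implicit function theorem.

*The gradient.* For arbitrary $(P,w)$, let $\kappa_a$ and $s_a$ be the partial derivatives of (3) with respect to $x_a$ and $P_a$. When (4) holds, they are the probabilities of keeping and selling. Define normalized stocks by

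$$
n_0=b_0,\qquad m_a=p_{a-1}n_{a-1},\qquad n_a=m_a\kappa_a+b_a\qquad(1\le a<A).
$$

For a variation $(dP,dw)$, set $Z_0=Z_A=0$ and $Z_a=m_a\,dX_a$ for $1\le a<A$. Equations (2) and (3) give

$$
n_a\,dx_a=-n_a\,dw+\beta Z_{a+1},\qquad Z_a=m_a(\kappa_a\,dx_a+s_a\,dP_a),\tag{7}
$$

the first for $0\le a<A$ and the second for $1\le a<A$. Since $\sigma\,db_a=b_a(dx_a-dP_a)$ with $dP_0=0$, it follows that

$$
\sigma\,db_a=-n_a\,dw+\beta Z_{a+1}-Z_a+(m_as_a-b_a)\,dP_a,\tag{8}
$$

where the last term is absent for $a=0$. Multiply by $\beta^a$ and sum. The $Z$ terms telescope, leaving

$$
\sigma\,\partial F/\partial P_a=\beta^a(m_as_a-b_a).
$$

*Market clearing.* Let $w$ solve (4) at the prices $P$. Conditional on the make, age $a$ is bought with probability proportional to $b_a$. Hence $B\pi_a=Cb_a$, where $C>0$ does not depend on $a$. Stationarity and induction on $a$ give $q_a=Cm_a$ for $1\le a<A$. Therefore

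$$
S_a-D_a=C(m_as_a-b_a)=C\sigma\beta^{-a}\,\partial F/\partial P_a .\tag{9}
$$

Markets thus clear exactly when $P=P(w)$, in which case (4) reads $H(w)=0$. Conversely, if $H(w)=0$, then $w$ solves the Bellman equations at $P(w)$, and markets clear by (9). ∎

### B.3 Proof of Proposition 2

Keep the notation of B.2, and evaluate everything at $(P(w),w)$. Then $m_as_a=b_a$ and $n_a=m_a(\kappa_a+s_a)$ for $a\ge1$. A dot denotes the total derivative with respect to $w$. Let $\nu_a=\dot n_a/n_a$, so that $\dot m_a/m_a=\nu_{a-1}$.

**Lemma 2.** *For $1\le a<A$, there are numbers $\theta_a\in(0,1]$, $\chi_a>0$, $\alpha_a>0$ and $\omega_a\ge0$ such that*

$$
\dot P_a=\theta_a\dot x_a-\chi_a\nu_{a-1},\qquad \nu_a=\alpha_a\nu_{a-1}+\omega_a\dot x_a .\tag{10}
$$

*Proof.* Omit $a$ where possible. Let $\varphi=s/(1-\kappa)$ be the probability of selling, conditional on not keeping. Differentiating the logit probabilities gives

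$$
d\log s=-\eta_1\,dx+\eta_2\,dP,\qquad \eta_1=\frac{\kappa}{\sigma_1},\qquad \eta_2=\frac{\kappa\varphi}{\sigma_1}+\frac{1-\varphi}{\sigma_4},
$$

$$
d\log(1-\kappa-s)=-\frac{\kappa}{\sigma_1}\,dx-\varphi\Big(\frac1{\sigma_4}-\frac{\kappa}{\sigma_1}\Big)dP .
$$

Since $\sigma_4\le\sigma_1$, we have $\eta_2\ge\eta_1>0$, and the probability of scrapping decreases in both $x$ and $P$. Hence $d\log(\kappa+s)=\eta_3\,dx+\eta_4\,dP$ with $\eta_3,\eta_4\ge0$. Moreover $\eta_4\le\eta_2$, because $\partial\kappa/\partial P\le0$ and $\kappa+s\ge s$.

Differentiating $\log m_a+\log s_a=\log b_a$ gives

$$
\nu_{a-1}-\eta_1\dot x+\eta_2\dot P=(\dot x-\dot P)/\sigma .
$$

This is the first equation of (10), with $\chi=(\eta_2+1/\sigma)^{-1}$ and $\theta=(\eta_1+1/\sigma)\chi$. Next, $\nu_a=\nu_{a-1}+\eta_3\dot x+\eta_4\dot P$. Substituting for $\dot P$ gives the second equation, with $\alpha=1-\chi\eta_4>0$ and $\omega=\eta_3+\theta\eta_4$. ∎

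**Lemma 3.** *$\nu_a<0$ for all $0\le a<A$.*

*Proof.* Suppose not, and let $a$ be the first age with $\nu_a\ge0$. If $a=0$, then $\dot x_0=\sigma\nu_0\ge0$. If $a\ge1$, then $\nu_{a-1}<0$, and (10) forces $\dot x_a>0$. In both cases, $\nu_a\ge0$ and $\dot x_a\ge0$.

If $a<A-1$, these two inequalities pass to age $a+1$. Indeed, (2) gives $\beta p_a\dot X_{a+1}=1+\dot x_a>0$, while (3) and (10) give

$$
\dot X_{a+1}=(\kappa_{a+1}+\theta_{a+1}s_{a+1})\,\dot x_{a+1}-\chi_{a+1}s_{a+1}\nu_a .
$$

Thus $\dot x_{a+1}>0$, and then $\nu_{a+1}\ge0$ by (10). By induction, $\dot x_{A-1}\ge0$. But $X_A$ is constant, so (2) gives $\dot x_{A-1}=-1$, a contradiction. ∎

Now take $Z_a$ from B.2 for the variation $(dP,dw)=(\dot P,1)$. Define

$$
N_a=\sum_{c=a}^{A-1}\beta^{c-a}n_c,\qquad E_a=Z_a+N_a\qquad(1\le a\le A).
$$

**Lemma 4.** *$E_a\ge0$ for all $1\le a\le A$.*

*Proof.* We have $E_A=0$. Suppose $1\le a<A$ and $E_{a+1}\ge0$. By (7), $n_a\dot x_a=-N_a+\beta E_{a+1}$, so $\dot x_a\ge-N_a/n_a$. Lemmas 2 and 3 give

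$$
\dot P_a\ge\theta_a\dot x_a\ge-N_a/n_a .
$$

By (7) again, $Z_a\ge-m_a(\kappa_a+s_a)N_a/n_a=-N_a$. ∎

For $1\le a<A$, equation (8) now reads $\sigma\dot b_a=\beta E_{a+1}-E_a$. By Lemmas 3 and 4,

$$
\sigma\sum_{a=0}^{A-1}\dot b_a=\sigma b_0\nu_0-E_1-(1-\beta)\sum_{a=2}^{A-1}E_a<0 .
$$

Thus every $Y_j$ has a negative derivative, as does $u_\varnothing-w$. Hence $H'<0$. There is at most one equilibrium by Proposition 1, and at least one by B.1. ∎

### B.4 Proof of Proposition 3

We let the mass of type 2 vary and denote it by $\psi\in[1/4,3/4]$. The symbol $f_2$ is reserved for its actual value. Define

$$
\rho=\max\{4-w_1,\ 2-w_2\}.
$$

This is a continuous function of $P$. It plays the role of the rental price of a low-quality car. Write $r^+=\max\{r,0\}$.

**Lemma 5.** *Take a sequence of economies whose scales tend to zero, whose type 2 masses lie in $[1/4,3/4]$, and whose other primitives tend to the benchmark. Take a stationary equilibrium of each. Every limit point of the sequence of masses, values and allocations satisfies*

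$$
\rho<2\ \Rightarrow\ \psi\le\tfrac23,\qquad \rho>0\ \Rightarrow\ \psi\ge\tfrac12,\qquad \rho=r_j\ \Rightarrow\ \psi=\lambda_j .
$$

*Moreover, a make $j$ that is driven in the limit satisfies $c_j-\gamma_j\rho^+=g(\rho^+)$.*

*Proof.* By Lemma 1(b), we may pass to a subsequence along which $P$, $w$, $x$, $X$ and all probabilities converge. All symbols below refer to limits. Each $M_\sigma$ becomes a maximum, and an alternative with positive limiting probability is optimal.

*Prices.* By (4), $w_\tau\ge0$ and $x_{\tau ja}\le P_{ja}$. If $w_\tau>0$, every consumer of type $\tau$ drives. By (3), $X_{\tau ja}=P_{ja}^+$, where we set $P_{jA}=0$. Let $R_{ja}=\max_\tau(u_{\tau ja}-w_\tau)$. Then (2) gives

$$
P_{ja}\ge R_{ja}+\beta P_{j,a+1}^+\qquad(0\le a<A).\tag{11}
$$

If a positive mass of type $\tau$ drives $(j,a)$, these consumers buy or keep it, so $x_{\tau ja}=P_{ja}$. In that case (11) is an equality and $u_{\tau ja}-w_\tau=R_{ja}$.

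Let $Q_{ja}$ be the mass of cars $(j,a)$ that are driven, with $Q_{jA}=0$. By market clearing, $Q_{j,a-1}-Q_{ja}\ge0$ is the mass scrapped at age $a$. If this mass is positive, then $P_{ja}^+=0$. If $a\ge1$ and $Q_{ja}>0$, some owners keep or sell, so $P_{ja}\ge0$.

Call $e\in\{1,\dots,A\}$ a *realized life* of make $j$ if $Q_{j,e-1}>Q_{je}$. The fleet is a mixture of realized lives. Iterating (11) gives

$$
P_{j0}\ge\sum_{a<e}\beta^aR_{ja}\quad\text{for all }j,e,\qquad\text{with equality for realized lives.}\tag{12}
$$

*Makes in use.* At high-quality ages, $R_{ja}$ equals $\bar\rho=\max\{20-w_1,10-w_2\}$. At low-quality ages it equals $\rho<\bar\rho$, and at later ages it is negative. Applying (12) with $e=h_j$ and $e=h_j+l_j$ gives $c_j\ge\bar\rho+\gamma_j\rho^+$ for every $j$. Hence $\bar\rho\le g(\rho^+)\le14$, and so $w_1\ge6$.

All of type 1 therefore drives, and some life is realized. Since $P_{j0}>0$, equality in (12) requires $\bar\rho>0$. A realized life maximizes the sum in (12). It thus includes every high-quality age and no age of quality $-1$. If $\rho>0$, it includes every low-quality age. Equality in (12) now says $c_j=\bar\rho+\gamma_j\rho^+$. This proves $\bar\rho=g(\rho^+)$ and the last claim of the lemma.

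*Masses.* Let $Q^{\rm hi}$ and $Q^{\rm lo}$ be the total masses of high-quality and low-quality cars that are driven. By (5), $Q^{\rm lo}\le2Q^{\rm hi}$. If $\rho>0$, then also $Q^{\rm lo}\ge Q^{\rm hi}$.

Suppose $\rho<2$. Then $w_2>0$, so everyone drives. Also $10-w_2\le8+\rho<10<g(\rho^+)=\bar\rho$, so type 2 drives only low-quality cars. Hence $\psi\le Q^{\rm lo}\le2/3$.

Suppose $\rho>0$. Then $4-w_1\le-2<\rho$, so type 1 drives only high-quality cars. Hence $1-\psi\le Q^{\rm hi}\le Q^{\rm lo}\le\psi$, and $\psi\ge1/2$.

If $\rho=r_j$, both cases apply and $\psi=Q^{\rm lo}$. Only make $j$ attains the minimum in $g(r_j)$, so $Q^{\rm lo}=\lambda_j$. ∎

For $\delta$ small enough, every equilibrium with $\psi\in[1/4,3/4]$ therefore satisfies

$$
\psi=\tfrac34\Rightarrow\rho>r_1,\qquad \psi=\tfrac14\Rightarrow\rho<r_J,\qquad \rho=r_j\Rightarrow(-1)^j(\psi-f_2)>0 .\tag{13}
$$

Otherwise, a sequence of violations with $\delta\to0$ would contradict Lemma 5 and (5). By (5), we may also assume $1/4<f_2<3/4$.

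We use the following theorem of Browder (1960). Let $\mathcal X\subset\mathbb R^n$ be nonempty, compact and convex, and let $\Phi:[\psi_0,\psi_1]\times\mathcal X\to\mathcal X$ be continuous. Then the set $\{(\psi,P):\Phi(\psi,P)=P\}$ has a connected subset that meets both $\{\psi_0\}\times\mathcal X$ and $\{\psi_1\}\times\mathcal X$.

Apply this to the map of B.1, whose cube can be chosen independently of $\psi$. We obtain a connected set $\mathcal C$ of equilibrium pairs $(\psi,P)$ containing points with $\psi=1/4$ and $\psi=3/4$.

Set $r_0=+\infty$ and $r_{J+1}=-\infty$. Fix $j\in\{0,\dots,J\}$, and let $\vartheta=(-1)^j(\psi-f_2)$. Consider the disjoint, relatively open subsets of $\mathcal C$

$$
U=\{\rho>r_j\}\cup\{\rho>r_{j+1},\ \vartheta>0\},\qquad U'=\{\rho<r_{j+1}\}\cup\{\rho<r_j,\ \vartheta<0\}.
$$

By (13), and because $J$ is even, $U$ contains the points with $\psi=3/4$ and $U'$ contains those with $\psi=1/4$. Since $\mathcal C$ is connected, some point of it lies in neither set. By (13), points with $\rho=r_j$ lie in $U$, and points with $\rho=r_{j+1}$ lie in $U'$. So a point in neither set has $r_{j+1}<\rho<r_j$ and $\psi=f_2$.

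The economy thus has an equilibrium with $\rho$ in each of $J+1$ disjoint intervals. Only make 1 attains the minimum in $g(\rho^+)$ when $\rho\ge r_1$, and only make $J$ does when $\rho\le r_J$. The claims on fleet shares follow from Lemma 5. ∎

### B.5 Proof of Proposition 4

(a) Let $P$ and $P'$ be equilibria for the same $\beta\in[1/2,1)$. Write $\Delta$ for primed minus unprimed quantities. For each type and state, define

$$
\Gamma(i)=G_i(z_i')-G_i(z_i)-\nabla G_i(z_i)\cdot\Delta z_i\ \ge0,\tag{14}
$$

and define $\Gamma'$ by exchanging the two equilibria.

Average (14) under $q$ and sum over types. The changes in current payoffs add up to $\Delta P\cdot(S(P)-D(P))=0$. By stationarity,

$$
\sum_\tau f_\tau\,q_\tau\cdot\Gamma_\tau=(1-\beta)\sum_\tau f_\tau\,q_\tau\cdot\Delta V_\tau .
$$

Adding the symmetric identity gives

$$
\sum_\tau f_\tau\,(q_\tau\cdot\Gamma_\tau+q'_\tau\cdot\Gamma'_\tau)=-(1-\beta)\sum_\tau f_\tau\,\Delta q_\tau\cdot\Delta V_\tau .\tag{15}
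$$

Let $\varepsilon_\tau$ be the largest difference between two entries of $\Delta z_{\tau i}$, maximized over states $i$. By Lemma 1(b), the vectors $z_i-W\mathbf 1$ and $z'_i-W'\mathbf 1$ lie in a compact convex set that does not depend on $\beta$. Choice probabilities are bounded away from zero on that set. So are the transition probabilities and the entries of $q$. By (6) and Taylor's formula, the left side of (15) is at least $k_1\sum_\tau\varepsilon_\tau^2$, where $k_1>0$ does not depend on $\beta$.

For the right side, $\Delta V(i)$ lies between the smallest and largest entries of $\Delta z_i$. So does $\Delta W$. To see this, note that an owner can scrap her car and then make any choice open to a nonowner, so every entry of $\Delta z_\varnothing$ is an entry of $\Delta z_i$. Hence $|\Delta V_\tau(i)-\Delta W_\tau|\le\varepsilon_\tau$.

The map $\nabla G_i$ is Lipschitz on the compact set and is unchanged by adding a constant to all entries. The stationary distribution is Lipschitz in the transition matrix when the entries are bounded away from zero. Thus $\|\Delta q_\tau\|_1\le k_2\varepsilon_\tau$, where $k_2$ does not depend on $\beta$. The entries of $\Delta q_\tau$ sum to zero, so (15) yields

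$$
k_1\sum_\tau\varepsilon_\tau^2\le(1-\beta)\,k_2\sum_\tau\varepsilon_\tau^2 .
$$

If $(1-\beta)k_2<k_1$, every $\varepsilon_\tau$ is zero. Comparing two alternatives that differ only in whether $(j,a)$ is sold or scrapped then gives $\Delta P_{ja}=0$.

(b) With identical types, $S-D$ is the excess supply of a one-type economy. By Proposition 2, it has a unique zero $P^*$. We show that its Jacobian there is nonsingular.

Let $dP$ lie in the kernel, and let $dw$ be the induced variation of the solution of (4). The gradient $\nabla_PF_j$ vanishes at $P^*$. By (9), its variation in the direction $(dP_j,dw)$ also vanishes. Since $\nabla_P^2F_j$ is nonsingular, $dP=\dot P(w)\,dw$. Differentiating (4) now gives $H'(w)\,dw=0$. Thus $dw=0$ and $dP=0$.

By the implicit function theorem, nearby economies have exactly one equilibrium in some fixed neighborhood of $P^*$. By Lemma 1(b) and continuity, any equilibria of economies converging to the given one converge to $P^*$. Sufficiently close economies therefore have no other equilibrium. ∎

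### B.6 Proof of Proposition 5

Take two transition equilibria with the same initial distributions $q_{\tau0}$. Their value functions are bounded. Define $\Gamma_t$ by (14) in each period $t$. Averaging under $q_t$ and using market clearing gives

$$
\sum_\tau f_\tau\,q_{\tau t}\cdot\Delta V_{\tau t}=\sum_\tau f_\tau\,q_{\tau t}\cdot\Gamma_{\tau t}+\beta\sum_\tau f_\tau\,q_{\tau,t+1}\cdot\Delta V_{\tau,t+1}.
$$

Iterating,

$$
\sum_\tau f_\tau\,q_{\tau0}\cdot\Delta V_{\tau0}=\sum_{t\ge0}\beta^t\sum_\tau f_\tau\,q_{\tau t}\cdot\Gamma_{\tau t}\ \ge0 .
$$

Exchanging the two equilibria changes the sign of the left side, so it is zero. Every $q_{\tau t}$ has full support, and hence every $\Gamma_{\tau t}$ vanishes. By (6), each $\Delta z_{\tau it}$ is a constant vector. Comparing selling with scrapping gives $\Delta P_t=0$ for all $t$. ∎
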